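\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fr}{\mathfrak r}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmq}{Remark}

\title{Infinitesimal topological generators from two protori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gelander and Le Ma\^itre that a separable connected locally compact group is infinitesimally finitely generated, together with its sharp form for compact groups, where two generators suffice. The main step shows, by linear algebra, that any compact connected group is topologically generated by two connected abelian subgroups. No decomposition into simple factors is used.
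\end{abstract}

\section{Introduction}

A subset of a topological group $G$ \emph{topologically generates} $G$ if it lies in no proper closed subgroup. The least size of such a subset is the topological rank $t(G)$. Tori have a single topological generator by Kronecker's theorem, and Halmos and Samelson \cite{HS} extended this to all separable compact connected abelian groups. The following invariant, introduced in \cite{GLM}, asks in addition that the generators be small.

\begin{defn}
The \textbf{infinitesimal rank} $t_I(G)$ is the least integer $n$ such that each identity neighborhood of $G$ contains a topologically generating set of size at most $n$. If there is no such integer, $t_I(G)=\infty$. Otherwise $G$ is called \textbf{infinitesimally finitely generated}.
\end{defn}

The bound $t_I(G)\leq 2$ is due to Auerbach \cite{Aue} for compact connected Lie groups, and to Schreier and Ulam \cite{SU} for compact connected metrizable groups. When metrizability is weakened to separability, Hofmann and Morris \cite[Theorem 4.13]{HM90} obtained $t(G)\leq2$; they studied the topological rank of connected locally compact groups further in \cite{HM92}. Gelander and Le Ma\^itre \cite{GLM} then proved the two statements below, which are the subject of this note. All groups are assumed Hausdorff.

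\begin{thm}[Gelander--Le Ma\^itre; see Theorem \ref{thm:compact}]\label{thm:A}
A nontrivial separable compact connected group has infinitesimal rank $1$ if it is abelian, and $2$ otherwise.
\end{thm}

\begin{thm}[Gelander--Le Ma\^itre; see Theorem \ref{thm:lc}]\label{thm:B}
Among separable locally compact groups, the infinitesimally finitely generated ones are exactly the connected ones.
\end{thm}

Most of the work lies in Theorem \ref{thm:A}. The proof in \cite{GLM} reduces to a centre-free group, writes it as a product of simple Lie groups, and bounds the number of factors. A Goursat-type lemma then reduces the problem to finding, in each simple group, continuum many small generating pairs which are inequivalent under automorphisms. These come from a Zassenhaus neighborhood, the finiteness of the outer automorphism group, and a transversal to the conjugation orbits.

We replace all of these steps by one statement, which involves neither separability nor small elements. A \textbf{protorus} is a compact connected abelian group.

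\begin{prop}[see Proposition \ref{prop:two}]\label{prop:C}
Every compact connected group is topologically generated by the union of two protori.
\end{prop}

The first protorus is any maximal one. The second is obtained from a linear form on a direct sum of planes, chosen to be nonzero on each plane. The only inputs are the Peter--Weyl theorem and the root decomposition of a compact Lie group. In particular, we assume no two-generation theorem, even for Lie groups, and we use neither the structure theorem for compact connected groups nor the conjugacy and covering theorems for maximal protori. Pontryagin duality then gives one small generator for each protorus, which proves Theorem \ref{thm:A}. As in \cite{GLM}, the passage to Theorem \ref{thm:B} rests on the Gleason--Yamabe theorem.

The closest earlier work besides \cite{GLM} is \cite{HM90}. To our recollection, which we have not been able to check against the text, the idea of generating a compact connected group by a maximal protorus and one more element appears there, and is carried out through the structure theorem. We therefore claim no novelty for the statement of Proposition \ref{prop:C}. The contribution of this note is its direct proof and its use for Theorems \ref{thm:A} and \ref{thm:B}. Taking a vector with a nonzero component in every root space is the classical way to generate a semisimple Lie algebra; see Kuranishi \cite{Kur}. Inverse limits of Lie algebras go back to Lashof \cite{Las}, and their study by vector space duality is developed in \cite{HM07}.

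Section \ref{sec:basic} contains a lemma on lifting generators. Compact groups are treated in Section \ref{sec:compact}, and locally compact groups in Section \ref{sec:lc}.

\section{A basic fact about topological generators}\label{sec:basic}

We write $K^\circ$ for the identity component of a group $K$. The next lemma plays the role of \cite[Proposition 2.1]{GLM}.

\begin{lem}\label{lem:lift}
Let $G$ be a connected topological group and $K$ a compact normal subgroup. If a closed subgroup $H\leq G$ contains $K^\circ$ and has dense image in $G/K$, then $H=G$.
\end{lem}

\begin{proof}
The set $KH$ is dense, and it is closed because $K$ is compact. So $KH=G$, and the natural map $K/(K\cap H)\to G/H$ is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. Its source is the quotient of the profinite group $K/K^\circ$ by a closed subgroup, so it is totally disconnected. Its target is connected. Thus $G/H$ is a point.
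\end{proof}

\section{Separable compact connected groups have two small generators}\label{sec:compact}

\begin{thm}\label{thm:compact}
If $G$ is a nontrivial separable compact connected group, then $t(G)$ and $t_I(G)$ coincide. Their common value is $1$ when $G$ is abelian and $2$ when it is not.
\end{thm}

\subsection{The abelian case}

The following lemma combines the duality argument of \cite{HS} with the passage to a power of a generator from \cite[Lemma 3.3]{GLM}. We state it inside an ambient group, so that we never need to know that separability passes to closed subgroups.

\begin{lem}\label{lem:abelian}
Let $A$ be a protorus in a separable locally compact group $G$. Then each identity neighborhood $U$ of $G$ contains a topological generator of $A$.
\end{lem}

\begin{proof}
By Tietze's theorem, every character of $A$ extends to a continuous function $G\to\mathbb C$. Such a function is determined by its values on a countable dense set, so the dual group $\widehat A$ has cardinality at most $2^{\aleph_0}$. As $A$ is connected, $\widehat A$ is torsion-free, and therefore embeds in a $\Q$-vector space of dimension $2^{\aleph_0}$. The circle $\R/\Z$ contains such a space, namely the image of a $\Q$-linear complement of $\Q$ in $\R$. Hence there is an injective homomorphism from $\widehat A$ to the circle. By Pontryagin duality it has the form $\chi\mapsto\chi(a)$ for some $a\in A$.

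The sequence of positive powers of $a$ has a cluster point, so the quotient of two of its terms gives an $n\geq1$ with $a^n\in U$. For every nontrivial character $\chi$ we have $\chi^n\neq1$, and so $\chi(a^n)=\chi^n(a)\neq1$. Thus $a^n$ lies in no proper closed subgroup of $A$.
\end{proof}

\subsection{Generation by two protori}

We use two textbook facts.

\begin{itemize}
\item[(PW)] \emph{Peter--Weyl} (see \cite[Chapter 2]{HMbook}). Let $K$ be a compact group. The family $\mathcal N$ of closed normal subgroups $N$ for which $K/N$ is a Lie group is stable under finite intersections, and $K=\varprojlim_{N\in\mathcal N}K/N$. In particular, a closed subgroup which maps onto every $K/N$ equals $K$.

\item[(R)] \emph{Root decomposition} (see \cite[Chapter V]{BtD}). Under the adjoint action of a maximal torus, the Lie algebra of a compact connected Lie group splits as $\ft\oplus\fr_1\oplus\dots\oplus\fr_m$. Here $\ft$ is the Lie algebra of the torus, and the root planes $\fr_j$ are nontrivial, irreducible, pairwise non-isomorphic real representations.
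\end{itemize}

\begin{prop}\label{prop:two}
Every compact connected group $K$ contains protori $T$ and $B$ whose union topologically generates $K$.
\end{prop}

\begin{proof}
By Zorn's lemma, $K$ has a maximal connected abelian subgroup $T$. It is closed by maximality, so it is a protorus. For $N\in\mathcal N$, let $\fk_N$ be the Lie algebra of $K/N$. The image $T_N$ of $T$ in $K/N$ is a torus, whose Lie algebra we denote by $\ft_N$.

For $M\subseteq N$ in $\mathcal N$, the projection $\fk_M\to\fk_N$ is surjective and commutes with the adjoint action of $T$. Its transpose is an equivariant inclusion $\fk_N^*\subseteq\fk_M^*$ of dual spaces. Form the directed union
\[
V=\bigcup_{N\in\mathcal N}\fk_N^*,
\]
a real vector space on which we put no topology. Since $T$ is compact, each $\fk_N^*$, and hence $V$, is a sum of finite-dimensional irreducible $T$-modules. So $V$ is a semisimple module: every submodule has an invariant complement.

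A linear form $X$ on $V$ restricts to an element $X_N$ of $(\fk_N^*)^*=\fk_N$ for each $N$, and these elements are compatible with the projections. By (PW), we obtain a continuous homomorphism
\[
\gamma_X\colon\R\to K,\qquad \gamma_X(s)=\bigl(\exp(sX_N)\bigr)_{N\in\mathcal N}.
\]

\emph{Step 1: each $T_N$ is a maximal torus.} Let $Z\in\fk_N$ belong to the Lie algebra of a torus containing $T_N$. Then $Z$ is fixed by $T$, so it is an invariant linear form on $\fk_N^*$. Extend it by zero on an invariant complement to get an invariant linear form $X$ on $V$. Every $X_M$ is then fixed by $T$, so $\gamma_X(\R)$ commutes with $T$. The subgroup $T\gamma_X(\R)$ is connected and abelian, hence equal to $T$. Projecting to $K/N$ gives $\exp(\R Z)\subseteq T_N$, that is, $Z\in\ft_N$.

\smallskip
\emph{Step 2: the choice of $B$.} Let $\mathcal P$ be the set of irreducible submodules of $V$ on which $T$ acts nontrivially. By Step 1 and (R), for each $N$ we have dual decompositions
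\[
\fk_N=\ft_N\oplus\fr_1\oplus\dots\oplus\fr_m,
\qquad
\fk_N^*=\ft_N^*\oplus\fr_1^*\oplus\dots\oplus\fr_m^*.
\]
As the $\fr_j^*$ are pairwise non-isomorphic, they are exactly the members of $\mathcal P$ contained in $\fk_N^*$. Any finitely many members of $\mathcal P$ lie in a common $\fk_N^*$, so the sum of all members of $\mathcal P$ is direct. Hence there is a linear form $Y$ on $V$ whose restriction to each member of $\mathcal P$ is nonzero. This means that, for every $N$, the vector $Y_N$ has a nonzero component in every root plane of $\fk_N$. Let $B$ be the protorus $\overline{\gamma_Y(\R)}$.

\smallskip
\emph{Step 3: $T$ and $B$ generate.} Let $H$ be a closed subgroup containing both, and let $N\in\mathcal N$. The image of $H$ in $K/N$ is compact, hence a Lie subgroup. Its Lie algebra $\mathfrak h$ is $T$-invariant and contains $\ft_N$. Since the root planes are irreducible and pairwise non-isomorphic, $\mathfrak h$ is the sum of $\ft_N$ and some of them. Since $Y_N\in\mathfrak h$, all of them occur, and $\mathfrak h=\fk_N$. Thus $H$ maps onto the connected group $K/N$. By (PW), $H=K$.
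\end{proof}

\subsection{Proof of Theorem \ref{thm:compact}}

Apply Proposition \ref{prop:two} to $G$. By Lemma \ref{lem:abelian}, any identity neighborhood contains a topological generator of $T$ and one of $B$, and together these topologically generate $G$. So $1\leq t(G)\leq t_I(G)\leq2$. If $G$ is abelian, the same lemma with $A=G$ gives $t_I(G)=1$. If $G$ is not abelian, it has no dense cyclic subgroup, and $t(G)=2$. \qed

\begin{rmq}
The case $G=S^I$, with $S$ a compact connected simple Lie group, shows why no Goursat-type lemma is needed. A pair of elements may generate each factor densely while its projection to some $S\times S$ lies in the graph of an automorphism, and this is what \cite{GLM} has to rule out. A subgroup containing $T_0^I$, with $T_0$ a maximal torus of $S$, cannot behave in this way. Telling the factors apart thus becomes a question about an abelian group, which duality settles.
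\end{rmq}

\section{Small generators in connected locally compact groups}\label{sec:lc}

\begin{thm}\label{thm:lc}
For a separable locally compact group $G$, one has $t_I(G)<\infty$ if and only if $G$ is connected. In that case $t_I(G)\leq 2\dim(G/K)+2$ for every compact normal subgroup $K$ with Lie quotient.
\end{thm}

The existence of $K$ is part of the solution of Hilbert's fifth problem.

\begin{thm}[Gleason--Yamabe; see \cite{Kap}]\label{thm:GY}
Every connected locally compact group has a compact normal subgroup with Lie quotient.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
We follow the outline of \cite[Section 4]{GLM}. Suppose that $G$ is connected, let $K$ be as in Theorem \ref{thm:GY}, and let $\pi\colon G\to G/K$ be the quotient map. Fix an identity neighborhood $U$ of $G$ and a basis $X_1,\dots,X_d$ of the Lie algebra of $G/K$. Since $\pi$ is open, for small $\varepsilon>0$ the $2d$ elements
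\[
\exp(\varepsilon X_i),\quad \exp(\sqrt2\,\varepsilon X_i)\qquad(1\leq i\leq d)
\]
have lifts in $U$. As $\Z+\sqrt2\,\Z$ is dense in $\R$, a closed subgroup of $G/K$ containing these elements contains each $\exp(\R X_i)$. It therefore has full Lie algebra, and equals the connected group $G/K$.

By Proposition \ref{prop:two}, $K^\circ$ is topologically generated by two protori. By Lemma \ref{lem:abelian}, each of them has a topological generator in $U$. Let $H$ be the closed subgroup generated by these two elements and the $2d$ lifts. It contains $K^\circ$ and has dense image in $G/K$, so $H=G$ by Lemma \ref{lem:lift}. Hence $t_I(G)\leq2d+2$.

Suppose now that $G$ is not connected. Then $G/G^\circ$ is a nontrivial totally disconnected locally compact group. By van Dantzig's theorem its open subgroups form a basis of identity neighborhoods, so one of them is proper. The preimage of that subgroup in $G$ is both an identity neighborhood and a proper closed subgroup, whence $t_I(G)=\infty$.
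\end{proof}

\end{document}
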